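\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\W}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Density on arbitrary planar domains]
{The density problem for Sobolev spaces on arbitrary planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every domain in the Riemann sphere is conformally equivalent to a domain on which global smooth functions are dense in $W^{1,2}$. On a given domain, they are dense in $W^{1,2}$ if and only if every conformal map of the domain is a locally uniform limit of conformal maps that extend quasiconformally to the sphere. For every domain and every $1\le p<\infty$, we construct a homeomorphism $F$ such that the smooth functions of $F$ are dense in $W^{1,p}$. For $1<p<\infty$ we also give a necessary and sufficient condition for the density of global smooth functions, or of $W^{1,\infty}$, in $W^{1,p}$.
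\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be a domain in the Riemann sphere $\hC$. For $1\le p\le\infty$, the Sobolev space $W^{1,p}(\Omega)$ consists of the real functions that lie in $L^p(\Omega)$ together with their weak gradient. Areas and gradients in this definition refer to the spherical metric. If $\Omega$ is a bounded domain in $\R^2=\C$, this is the usual space with an equivalent norm, and $C^\infty(\hC)$ and $C^\infty(\R^2)$ have the same restrictions to $\Omega$. The density problem asks for which $\Omega$ these global smooth functions, or at least the functions of $W^{1,\infty}(\Omega)$, are dense in $W^{1,p}(\Omega)$ when $p<\infty$.

J.L. Lewis \cite{L} obtained the density of global smooth functions for Jordan domains and $1<p<\infty$. W. Smith, A. Stanoyevitch and D.A. Stegenga \cite{SSS} gave other sufficient conditions and proposed a more general one, which was disproved by C.J. Bishop \cite{B}. A. Giacomini and P. Trebeschi \cite{GT} showed that $W^{1,2}(\Omega)$ is dense in $W^{1,p}(\Omega)$, $p<2$, under structural assumptions on the complement. P. Koskela and Y.R.-Y. Zhang \cite{KZ} then proved, for all $1\le p<\infty$, that $W^{1,\infty}(\Omega)$ is dense whenever $\Omega$ is bounded and simply connected, and they extended Lewis's theorem to $p=1$. Their method was carried over to Gromov hyperbolic domains in \cite{KRZ}, which covers finite connectivity, and to homogeneous spaces of higher order in \cite{NRS}. For infinitely connected domains even the density of $W^{1,\infty}(\Omega)$ can fail; see \cite{OF,K}.

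The argument of \cite{KZ} rests on the Riemann map, which takes a simply connected domain to one where approximation is easy. Our first result provides such a map for every domain. Suppose that $\infty\in\Omega$, and let $P$ and $Q$ be the classical horizontal and vertical slit maps of $\Omega$, normalized as $z+O(1/z)$ at infinity. Their mean $f=(P+Q)/2$ is again conformal \cite{Sch,AB}. We call it the \emph{Schiffer map} of $\Omega$. If $\infty\notin\Omega$, we first send any point of $\Omega$ to infinity by a M\"obius transformation. For a simply connected hyperbolic domain, $f$ is a Riemann map.

\begin{thm}\label{thm:coord}
Let $\Omega\subset\hC$ be any domain and let $1\le p<\infty$. There is a homeomorphism $F$ of $\Omega$ onto a domain in $\hC$ such that
$$\{\phi\circ F\mid \phi\in C^\infty(\hC)\}$$
is a dense subspace of $W^{1,p}(\Omega)$. For $p=2$ one can take $F$ to be the Schiffer map.
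\end{thm}

Thus the conclusion of Lewis's theorem holds on every planar domain in suitable coordinates. For $p=2$ we obtain a uniformization theorem.

\begin{cor}\label{cor:unif}
Every domain in $\hC$ is conformally equivalent to a domain $\Omega^*\subset\hC$ for which $C^\infty(\hC)$ is dense in $W^{1,2}(\Omega^*)$. The corresponding statement for $W^{1,p}$ is false for every $1\le p<2$.
\end{cor}

We do not know whether the corresponding statement holds for $p>2$.

Our second result determines all planar domains on which global smooth functions are dense in $W^{1,2}$. By a conformal map we mean an injective meromorphic function.

\begin{thm}\label{thm:char}
For any domain $\Omega\subset\hC$ the following are equivalent.
\begin{enumerate}
\item[(i)] $C^\infty(\hC)$ is dense in $W^{1,2}(\Omega)$.
\item[(ii)] Every conformal map of $\Omega$ is a locally uniform limit of conformal maps of $\Omega$ that extend to quasiconformal homeomorphisms of $\hC$.
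\item[(iii)] The Schiffer map of $\Omega$ is such a limit.
\end{enumerate}
\end{thm}

No uniform bound on the dilatations is required. Two classical theorems put this in context. First, a bounded simply connected domain is a $W^{1,2}$-extension domain exactly when its Riemann map extends quasiconformally \cite{GLV,J}. By Theorem~\ref{thm:char}, density holds exactly when the Riemann map can be approximated by conformal maps that so extend. Second, if $\hC\setminus\Omega$ has zero area, then (i) says that this set is removable for $W^{1,2}$, while (ii) says that all conformal maps of $\Omega$ are M\"obius. The equivalence of these two properties is a theorem of L. Ahlfors and A. Beurling \cite{AB}.

For other exponents and other approximating classes we have a variational criterion. Let $X$ be a closed vector sublattice of $W^{1,p}(\Omega)$ that contains the constants and $C_c^\infty(\Omega)$. Examples are the closures of $C^\infty(\hC)$, of $C(\overline\Omega)\cap W^{1,p}(\Omega)$, and of $W^{1,q}(\Omega)$ for $p<q\le\infty$, since each of these classes is preserved by $v\mapsto\sqrt{v^2+\epsilon}$. After a M\"obius transformation, $K=\hC\setminus\Omega$ lies in the unit disk $\D$. For a unit vector $\xi$ put
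$$E_X(\xi)=\inf\Big\{\int_{\D\setminus K}|\nabla v|^p \ \Big|\ v\in X,\ v(z)=\xi\cdot z\text{ on }\partial\D\Big\},$$
where the integral and the gradient are Euclidean. Write $E(\xi)$ when $X=W^{1,p}(\Omega)$.

\begin{thm}\label{thm:test}
Let $1<p<\infty$, and let $\Omega$ and $X$ be as above. Then $X=W^{1,p}(\Omega)$ if and only if $E_X(\xi)=E(\xi)$ for all unit vectors $\xi$. For $p=2$ it is enough to test the two coordinate directions.
\end{thm}

In other words, any failure of density is already visible for linear boundary data on one circle. When $K$ has zero area and $X$ is the closure of $C^\infty(\hC)$, this is a removability criterion of the kind proved in \cite{AB} for $p=2$ and by L.I. Hedberg \cite{H} for other $p$.

All three theorems come from one inequality. Let $u_\xi$ be the minimizer for $E(\xi)$. If $u$ vanishes on $\partial\D$ and solves the Neumann problem for the $p$-Laplacian with a smooth source compactly supported in $\D\setminus K$, then for some constant $L$
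\begin{equation}\label{eq:key}
|u(x)-u(y)|\le L\max_{|\xi|=1}|u_\xi(x)-u_\xi(y)|\qquad\text{for all }x,y\in\overline\D\setminus K.
\end{equation}
Such functions $u$ are dense among those vanishing on $\partial\D$, and \eqref{eq:key} allows us to rebuild them from the $u_\xi$ by lattice operations. The proof of \eqref{eq:key} combines the maximum principle with a winding number argument and needs no information about $K$.

The use of boundary data with a single maximum and minimum goes back to the Rad\'o--Kneser--Choquet theorem; see \cite{AN,AS} for linear and nonlinear equations. Related phenomena are the detection of a regular crack by two currents \cite{FV}, and the gain of regularity in harmonic coordinates for uniformly elliptic equations \cite{OZ}. The proof of Theorem~\ref{thm:char} also uses harmonic replacement, as in \cite{IKO}, and a weighted variant of the univalence theorem of \cite{SY}.

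Section 2 collects preliminaries. In Section 3 we prove \eqref{eq:key} and draw its consequences. Theorem~\ref{thm:coord}, Corollary~\ref{cor:unif} and Theorem~\ref{thm:test} are proved in Section 4, and Theorem~\ref{thm:char} in Section 5.

We write $\xi\cdot z=\re(\bar\xi z)$, and $\partial$, $\bar\partial$ for the complex derivatives. The open disk with center $z$ and radius $R$ is $B(z,R)$, and $S=\partial\D$. For a map $H$, $|\nabla H|$ is the Hilbert--Schmidt norm of the differential and $J_H$ is the Jacobian. Integrals without a specified measure are with respect to Euclidean area, and $|A|$ is the area of a set $A$. The constant $C$ may change from line to line, and $a\sim b$ means $b/C\le a\le Cb$.

\section{Preliminaries}

Composition with a M\"obius transformation preserves $C^\infty(\hC)$ and gives isomorphisms of the Sobolev spaces. The case $\Omega=\hC$ is trivial. Hence we assume from now on that
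$$\emptyset\ne K=\hC\setminus\Omega\subset\D,\qquad\text{and we set}\qquad G=\D\setminus K,\quad G'=G\cup S.$$
The set $G$ is connected, because a path in $\Omega$ can be pushed radially into $\D$.

For $p<\infty$ the space $W^{1,p}(\Omega)$ is separable, and its bounded smooth elements are dense, by truncation and local mollification. We say that a continuous map $F\colon\Omega\to\hC$ is of class $W^{1,p}$ if its three coordinates in $\hC\subset\R^3$ belong to $W^{1,p}(\Omega)$. We then denote by $X_F$ the closure of $\{\phi\circ F\mid\phi\in C^\infty(\hC)\}$ in $W^{1,p}(\Omega)$. Every conformal map is of class $W^{1,2}$.

\begin{lem}\label{lem:lip}
If $1\le p<\infty$, $F$ is of class $W^{1,p}$ and $\phi$ is Lipschitz on $\hC$, then $\phi\circ F\in X_F$.
\end{lem}
\begin{proof}
Take smooth $\phi_n\to\phi$ uniformly, with bounded Lipschitz constants. The gradients of $\phi_n\circ F$ are dominated by a single function in $L^p$, so they are relatively weakly compact in $L^p$, also when $p=1$. Thus $\phi_n\circ F\to\phi\circ F$ weakly in $W^{1,p}(\Omega)$, and $X_F$ is weakly closed.
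\end{proof}

We next recall the slit maps. Exhaust $\Omega$ by finitely connected domains $\Omega_m\supset\hC\setminus\D$ with analytic boundaries in $\Omega$. For $\xi\in S$ there is a unique conformal map $P_{m,\xi}=z+O(1/z)$ of $\Omega_m$ onto the complement of finitely many segments parallel to $\xi$. It is smooth up to the boundary, and
$$P_{m,\xi}=\tfrac12(P_{m,1}+P_{m,i})+\tfrac12\xi^2(P_{m,1}-P_{m,i});$$
see \cite[Chapter VII]{N}. The maps $P$ and $Q$ are the locally uniform limits of $P_{m,1}$ and $P_{m,i}$. (Limits along a subsequence, which exist by normality, suffice for our purposes.) Put
$$f=\tfrac12(P+Q),\qquad g=\tfrac12(P-Q),\qquad U=f+\bar g.$$
Then $f=z+O(1/z)$ and $g=O(1/z)$, and $P_\xi=f+\xi^2g$ is conformal on $\Omega$ for every $\xi\in S$.

\begin{lem}\label{lem:slit}
The map $f$ is conformal, and $|U(x)-U(y)|\le2|f(x)-f(y)|$ for $x,y\in\C\setminus K$. For $\xi\in S$, the function $\xi\cdot U$ has no critical points in $\C\setminus K$, its gradient lies in $L^2(G)$, and
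\begin{equation}\label{eq:slit}
\int_G\nabla(\xi\cdot U)\cdot\nabla v=0
\end{equation}
for every $v\in W^{1,2}_{\rm loc}(\Omega)$ that vanishes outside $\D$ and satisfies $\nabla v\in L^2(G)$.
\end{lem}
\begin{proof}
Since all $P_\xi$ are injective, $|f(x)-f(y)|\ne|g(x)-g(y)|$ for distinct $x,y\in\C\setminus K$. The set of such pairs is connected. Letting $x\to\infty$, we see that the left side is always the larger one. This gives the first sentence.

We have $\xi\cdot U=\re(\bar\xi P_\xi)$ and $P'_\xi\ne0$. The function $\re(\bar\xi P_{m,\xi})$ has zero normal derivative on $\partial\Omega_m$, because its conjugate is locally constant there. Hence it satisfies \eqref{eq:slit} with $G$ replaced by $G\cap\Omega_m$. By Koebe's theorem $P_{m,\xi}(G\cap\Omega_m)\subset\overline B(0,2)$. So the gradients, extended by zero, are bounded in $L^2(G)$, and we may pass to the weak limit.
\end{proof}

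For $1<r<\infty$ and $a\in\R^2$, let $A(a)=|a|^{r-2}a$ and $V(a)=|a|^{(r-2)/2}a$. We use the standard relations, with constants depending on $r$,
\begin{equation}\label{eq:mono}
\begin{gathered}
(A(a)-A(b))\cdot(a-b)\sim|V(a)-V(b)|^2\sim(|a|+|b|)^{r-2}|a-b|^2,\\
|A(a)-A(b)|\sim(|a|+|b|)^{r-2}|a-b|.
\end{gathered}
\end{equation}
We also need two known facts on critical points and one on harmonic maps.

\begin{lem}\label{lem:crit}
{\rm(a) (\cite{BI,M})} If $u$ is a nonconstant $r$-harmonic function in a planar domain, then $\partial u$ is quasiregular. In particular its zeros are isolated and have positive index.

{\rm(b) (\cite{HW})} Let $w\not\equiv0$ be smooth in a planar domain, with $|\Delta w|\le C(|w|+|\nabla w|)$ locally. If $w(z_0)=0$ and $\nabla w(z_0)=0$, then $\partial w=c(z-z_0)^m+o(|z-z_0|^m)$ for some $c\ne0$ and some integer $m\ge1$.
\end{lem}

\begin{lem}[\cite{Ham,S}]\label{lem:ham}
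Let $M$ be a compact connected Riemannian manifold with nonempty smooth boundary, and let $\Psi$ be a smooth map of $M$ into a complete simply connected manifold of nonpositive curvature. There is exactly one harmonic map with the boundary values of $\Psi$. It is smooth up to the boundary, and its energy does not exceed that of $\Psi$.
\end{lem}

\section{Neumann potentials and a comparison principle}\label{sec:pot}

In this section we fix $1<r<\infty$ and a smooth weight $\omega$ on $\C\setminus K$ with $0<\omega\le1$. We assume that $\omega\equiv1$ unless $r=2$. The weight is needed only for the case $p=1$ of Theorem~\ref{thm:coord}.

\subsection{The potentials}
Let $\W$ be the space of those $v\in W^{1,r}_{\rm loc}(G)$ for which
$$\|v\|=\Big(\int_G\omega|\nabla v|^r\Big)^{1/r}<\infty.$$
Such functions have traces on $S$. Let $\W_0$ be the subspace with zero trace. By the Poincar\'e inequality, convergence in $\W_0$ implies convergence in $L^r_{\rm loc}(G)$. Hence $\W_0$ is a uniformly convex Banach space.

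For $\xi\in S$, let $u_\xi$ be the unique minimizer of $\|v\|$ among the $v\in\W$ with trace $\xi\cdot z$. Then $u_{-\xi}=-u_\xi$, $\|u_\xi\|^r\le\pi$, $|u_\xi|\le1$ by truncation, and
\begin{equation}\label{eq:EL}
\int_G\omega A(\nabla u_\xi)\cdot\nabla v=0\qquad\text{for all }v\in\W_0.
\end{equation}
By standard regularity theory \cite{D,T,HKM}, a function $u\in\W$ with linear trace and with $\Div(\omega A(\nabla u))\in C_c^\infty(G)$ belongs to $C^1(G)\cap C(G')$. Moreover, the $u_\xi$ are equicontinuous on compact subsets of $G'$, and their gradients are bounded and equicontinuous on compact subsets of $G$.

\begin{lem}\label{lem:sup}
The function $u_\xi(z)$ is continuous on $S\times G'$, its gradient in $z$ is continuous on $S\times G$, and
$$\int_G\omega\sup_{\xi\in S}|\nabla u_\xi|^r<\infty.$$
\end{lem}
\begin{proof}
For $r=2$ this is clear, as $u_\xi$ depends linearly on $\xi$. Let $r\ne2$, so that $\omega\equiv1$. Put $a=\nabla u_\xi$, $b=\nabla u_{\xi'}$ and $I=\int_G|V(a)-V(b)|^2$. Testing \eqref{eq:EL} for $\xi$ and $\xi'$ with $u_\xi-u_{\xi'}-(\xi-\xi')\cdot z$ gives
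$$I\le C|\xi-\xi'|\int_G|A(a)-A(b)|.$$
By \eqref{eq:mono}, the last integrand is at most $C(|a|+|b|)^{(r-2)/2}|V(a)-V(b)|$ if $r>2$, and at most $C|V(a)-V(b)|^{2(r-1)/r}$ if $r<2$. By H\"older's inequality the integral is at most $CI^{1/2}$ and $CI^{(r-1)/r}$, respectively. Thus
\begin{equation}\label{eq:holder}
I\le C|\xi-\xi'|^{s},\qquad s=\min\{r,2\}>1.
\end{equation}
In particular $\xi\mapsto u_\xi-\xi\cdot z$ is continuous into $\W_0$. The continuity assertions follow from the Arzel\`a--Ascoli theorem.

For the last assertion we use Kolmogorov's chaining argument. Write $V_\theta=V(\nabla u_{e^{i\theta}})$ and
$$M_k=\max_{0\le j<2^k}\big|V_{2\pi(j+1)2^{-k}}-V_{2\pi j2^{-k}}\big|.$$
By \eqref{eq:holder}, $\int_GM_k^2\le C2^{k(1-s)}$. Binary expansion and continuity in $\theta$ give
$$\sup_\theta|V_\theta|\le|V_0|+\sum_{k\ge1}M_k\in L^2(G).$$
Since $|V(a)|^2=|a|^r$, the lemma follows.
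\end{proof}

\begin{defn}
Let $Z\subset G$ be compact. A function $u\in\W\cap C^1(G)\cap C(G')$ is \emph{free outside $Z$} if $\int_G\omega A(\nabla u)\cdot\nabla v=0$ for every $v\in\W_0\cap C(G')$ that vanishes on $Z$. We denote by $\NN$ the set of those $u\in\W_0$ that are free outside some compact set.
\end{defn}

Freeness is preserved when $u$ is multiplied by a real number or $Z$ is enlarged. The $u_\xi$ are free outside the empty set.

\begin{lem}\label{lem:Ndense}
The set $\NN$ contains $C_c^\infty(G)$ and is dense in $\W_0$.
\end{lem}
\begin{proof}
A test function that vanishes on $Z$ has zero gradient almost everywhere on $Z$. This gives the first claim. Let $u\in\W_0$, and choose $Y_n\in C_c^\infty(G;\R^2)$ tending to $A(\nabla u)$ in $L^{r/(r-1)}(\omega)$. Let $v_n$ minimize $\frac1r\|v\|^r-\int_G\omega Y_n\cdot\nabla v$ over $\W_0$. Then $v_n$ is free outside the support of $Y_n$, the norms $\|v_n\|$ are bounded, and
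$$\int_G\omega\,(A(\nabla v_n)-A(\nabla u))\cdot\nabla(v_n-u)=\int_G\omega\,(Y_n-A(\nabla u))\cdot\nabla(v_n-u)\to0.$$
By \eqref{eq:mono}, $\|v_n-u\|\to0$.
\end{proof}

\subsection{Level sets and winding numbers}
Call $w\in C(G')$ \emph{anchored} if, for every $t\in\R$, each component of the subsets $\{w>t\}$ and $\{w<t\}$ of $G'$ meets $S$.

\begin{lem}\label{lem:anchor}
If $u$ and $\tilde u$ are free outside $Z$, and $w=u-\tilde u$ has no critical points in $Z$, then $w$ is anchored.
\end{lem}
\begin{proof}
By symmetry it suffices to rule out a component $O$ of $\{w>t\}$ that misses $S$. Note that $w=t$ on $G'\cap\partial O$. If $O\cap Z=\emptyset$, put $t'=t$. Otherwise put $t'=\max_{\overline O\cap Z}w$. This maximum exceeds $t$, so it is attained at a point of $O$, and $\nabla w\ne0$ there. In both cases
$$v=(w-t')^+\chi_O$$
is not identically zero. It is continuous on $G'$, is locally Lipschitz in $G$, and vanishes on $S\cup Z$. Also $\nabla v=\chi_{\{v>0\}}\nabla w$ almost everywhere, so $v\in\W_0$. Testing with $v$ gives
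$$\int_{\{v>0\}}\omega\,(A(\nabla u)-A(\nabla\tilde u))\cdot(\nabla u-\nabla\tilde u)=0.$$
Hence $\|v\|=0$, a contradiction.
\end{proof}

The next lemma is where planarity enters.

\begin{lem}\label{lem:wind}
Let $w_\tau$, $\tau\in\R/\mathbb Z$, be anchored functions such that $w_\tau(z)$ is continuous in $(\tau,z)$ and $w_\tau(z)=\zeta(\tau)\cdot z$ on $S$, with $\zeta(\tau)\ne0$. Let $x(\tau)$ and $y(\tau)$ be loops in $G'$ with
$$w_\tau(x(\tau))>w_\tau(y(\tau))\qquad\text{for all }\tau.$$
Then the loops $x-y$ and $\zeta$ have the same winding number about $0$.
\end{lem}
\begin{proof}
We may assume that $|\zeta|=1$. Let $t(\tau)$ be the mean of $w_\tau(x(\tau))$ and $w_\tau(y(\tau))$, and put
$$O_\tau^+=\{w_\tau>t(\tau)\}\ni x(\tau),\qquad O_\tau^-=\{w_\tau<t(\tau)\}\ni y(\tau).$$
Every component of $O_\tau^\pm$ meets $S$, and $O^\pm_\tau\cap S$ is an arc containing $\pm\zeta(\tau)$. Thus $O^\pm_\tau$ is connected. Being relatively open in $\overline\D$, it is path connected.

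The set $O_\tau^-\cup\{|z|>1\}$ is connected, unbounded and disjoint from $O^+_\tau$. Hence a loop in $O_\tau^+$ does not wind around any point of $O^-_\tau$. The same holds with the signs exchanged. Since the fundamental group of $O_\tau^+\times O_\tau^-$ is generated by loops in the two factors, the function $(a,b)\mapsto(a-b)/\zeta(\tau)$ has a continuous argument on this product. Take the branch that vanishes at $(\zeta(\tau),-\zeta(\tau))$, and let $\vartheta(\tau)$ be its value at $(x(\tau),y(\tau))$.

We claim that $\vartheta$ is continuous. Fix $\tau_0$, a path from $\zeta(\tau_0)$ to $x(\tau_0)$ in $O^+_{\tau_0}$, and a path from $-\zeta(\tau_0)$ to $y(\tau_0)$ in $O^-_{\tau_0}$. By compactness, for $\tau$ near $\tau_0$ the sets $O^\pm_\tau$ contain fixed neighborhoods in $\overline\D$ of the respective paths. So $\vartheta(\tau)$ can be computed along the same paths, prolonged by short segments to the new endpoints. This proves the claim. Thus $(x-y)/\zeta$ has a continuous argument on $\R/\mathbb Z$.
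\end{proof}

\begin{lem}\label{lem:nocrit}
The functions $u_\xi$ have no critical points in $G$.
\end{lem}
\begin{proof}
Suppose that $\nabla u_\xi(z_0)=0$. Apply Lemma~\ref{lem:crit}(a) if $\omega\equiv1$, and Lemma~\ref{lem:crit}(b) to $u_\xi-u_\xi(z_0)$ otherwise. We find a small circle $y(\tau)$ around $z_0$ on which $\nabla u_\xi$ does not vanish and has nonzero winding number. For small $\delta>0$ the loop $x=y+\delta\nabla u_\xi(y)$ satisfies $u_\xi(x)>u_\xi(y)$. Since $u_\xi$ is anchored by Lemma~\ref{lem:anchor}, this contradicts Lemma~\ref{lem:wind} for the constant family $w_\tau=u_\xi$.
\end{proof}

We now prove \eqref{eq:key}, in a form that also applies to the slit maps.

\begin{prop}\label{prop:key}
Let $w_\xi$, $\xi\in S$, be free outside a common compact set, with $w_\xi(z)=\xi\cdot z$ on $S$. Suppose that $w_\xi(z)$ is continuous on $S\times G'$, and that $\nabla w_\xi(z)$ is continuous and nonzero on $S\times G$. Then for every $u\in\NN$ there is a constant $L$ such that
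$$|u(x)-u(y)|\le L\max_{\xi\in S}|w_\xi(x)-w_\xi(y)|\qquad\text{for all }x,y\in G'.$$
In particular, this holds for $w_\xi=u_\xi$.
\end{prop}
\begin{proof}
Choose a compact $Z\subset G$ outside which $u$ and all $w_\xi$ are free. Choose $L>0$ so that $L|\nabla w_\xi|>|\nabla u|$ on $Z$ for all $\xi$. By Lemma~\ref{lem:anchor} the functions $Lw_\xi-u$ are anchored, and they equal $L\xi\cdot z$ on $S$. Suppose that the inequality fails for some $x,y$, say with $u(y)>u(x)$. Then
$$(Lw_\xi-u)(x)>(Lw_\xi-u)(y)\qquad\text{for all }\xi\in S.$$
As $\xi$ goes around $S$, the vector $L\xi$ winds once about $0$, while $x-y$ stays fixed. This contradicts Lemma~\ref{lem:wind}. The last sentence follows from Lemmas~\ref{lem:sup} and~\ref{lem:nocrit}.
\end{proof}

\begin{lem}\label{lem:half}
For $x,y\in G'$ there is a closed half of $S$ on which $u_\xi(x)\ge u_\xi(y)$.
\end{lem}
\begin{proof}
The set $\Theta=\{\xi\in S\mid u_\xi(x)>u_\xi(y)\}$ contains no antipodal pair. If $0$ were in its convex hull, it would therefore be interior to a triangle with vertices $\xi_1,\xi_2,\xi_3\in\Theta$. With $\xi_4=\xi_1$, the functions
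$$(1-t)u_{\xi_j}+tu_{\xi_{j+1}},\qquad 0\le t\le1,\quad j=1,2,3,$$
form a loop. Each is a difference of two functions that are free outside the empty set, so it is anchored. Each is larger at $x$ than at $y$. The corresponding vector $\zeta$ runs around the triangle, which contradicts Lemma~\ref{lem:wind}.

Thus $\Theta$ lies in a closed half of $S$. If $\xi$ is interior to that half, then $-\xi\notin\Theta$, that is, $u_\xi(x)\ge u_\xi(y)$. The endpoints follow by continuity.
\end{proof}

\subsection{Generation of $\W_0$ by the potentials}
Fix a dense sequence $\theta_1,\theta_2,\dots$ of distinct points in $[0,\pi)$, and abbreviate $u_k=u_{e^{i\theta_k}}$. Let $\LL$ be the vector lattice of functions on $G'$ generated by $1$ and the $u_k$. Let $\LL_0\subset\W_0$ consist of the elements of $\LL$ that vanish on $S$.

\begin{prop}\label{prop:lattice}
The space $\LL_0$ is dense in $\W_0$.
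\end{prop}
\begin{proof}
By Lemma~\ref{lem:Ndense} it suffices to approximate $u\in\NN$. Let $L$ be given by Proposition~\ref{prop:key}, let $\{\xi_j\}$ enumerate the points $\pm e^{i\theta_k}$, and let $\{y_i\}$ be dense in $G'$. Following McShane's extension formula, put
$$m_{n,l}(x)=\min_{i\le n}\,\max_{j\le l}\,\big[u(y_i)+L(u_{\xi_j}(x)-u_{\xi_j}(y_i))\big].$$
As $l\to\infty$, these functions increase to the continuous function
$$\min_{i\le n}\Big[u(y_i)+L\max_{\xi\in S}|u_\xi(x)-u_\xi(y_i)|\Big].$$
By Proposition~\ref{prop:key} and continuity, the latter decreases to $u(x)$ as $n\to\infty$. By Dini's theorem, a diagonal sequence $m_n=m_{n,l(n)}\in\LL$ tends to $u$ locally uniformly on $G'$. In particular $\epsilon_n=\max_S|m_n|\to0$. The functions
$$v_n=(m_n-\epsilon_n)^+-(-m_n-\epsilon_n)^+\in\LL_0$$
also tend to $u$ locally uniformly, and $|\nabla v_n|\le L\sup_\xi|\nabla u_\xi|$. By Lemma~\ref{lem:sup} they are bounded in $\W_0$, so they converge weakly to $u$. The weak closure of a linear subspace equals its norm closure.
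\end{proof}

For $r\ne2$ the potentials need not lie in a finite dimensional space. Nevertheless a single planar map controls all the $u_k$.

\begin{prop}\label{prop:Phi}
There is a continuous injective map $F\colon G'\to\overline\D$, with components in $\W$ and with $F(z)=z$ on $S$, such that every $v\in\LL$ satisfies
\begin{equation}\label{eq:lipF}
|v(x)-v(y)|\le C(v)|F(x)-F(y)|\qquad\text{for all }x,y\in G'.
\end{equation}
\end{prop}
\begin{proof}
Define
$$\gamma(\alpha)=\pi\sum_{j:\,\theta_j<\alpha}2^{-j},\qquad\beta_k=\gamma(\theta_k)+\pi2^{-k-1},\qquad\Phi=\sum_{k\ge1}2^{-k}e^{i\beta_k}u_k.$$
The last series converges uniformly and with respect to $\|\cdot\|$.

Let $x,y\in G'$ and $d_k=u_k(x)-u_k(y)$. By Lemma~\ref{lem:half}, after exchanging $x$ and $y$ if necessary, there is $\alpha\in[0,\pi)$ such that $d_k\ge0$ when $\theta_k\ge\alpha$ and $d_k\le0$ when $\theta_k<\alpha$. The number $\beta_k-\gamma(\alpha)$ is positive in the first case and negative in the second. In both cases
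$$\pi2^{-k-1}\le|\beta_k-\gamma(\alpha)|\le\pi-\pi2^{-k-1}.$$
Hence $d_k\sin(\beta_k-\gamma(\alpha))\ge2^{-k}|d_k|$ for every $k$, and so
\begin{equation}\label{eq:Phi}
|\Phi(x)-\Phi(y)|\ge\im\big(e^{-i\gamma(\alpha)}(\Phi(x)-\Phi(y))\big)\ge\sum_{k\ge1}4^{-k}|u_k(x)-u_k(y)|.
\end{equation}
Thus \eqref{eq:lipF} holds with $\Phi$ in place of $F$, first for $v=u_k$ and then for all $v\in\LL$.

If $\Phi(x)=\Phi(y)$, then $u_\xi(x)=u_\xi(y)$ for all $\xi$, by \eqref{eq:Phi} and continuity. By Proposition~\ref{prop:key}, all functions in $C_c^\infty(G)$ also agree at $x$ and $y$. These functions and the $u_\xi$ together separate the points of $G'$. So $\Phi$ is injective.

On $S$ the map $\Phi$ coincides with a real linear map $T$, which must be invertible. The bounded injective map $F=T^{-1}\Phi$ is the identity on $S$. The connected set $F(G)$ misses $S$, so it lies either inside or outside $S$. In the second case we replace $F$ by $1/\overline F$. This preserves the other properties, because the inversion is bi-Lipschitz on each annulus $\{1\le|z|\le R\}$.
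\end{proof}

\section{Proof of Theorem~\ref{thm:coord}, Corollary~\ref{cor:unif} and Theorem~\ref{thm:test}}

From now on, elements of $\W_0$ are extended by zero to $\Omega$. Let $T_Mv=\max\{\min\{v,M\},-M\}$. We pass from $\|\cdot\|$ to the full Sobolev norm as follows.

\begin{lem}\label{lem:trunc}
Suppose that $\|\nabla v\|_{L^p(G)}\le C\|v\|$ for $v\in\W$. Let $X\subset W^{1,p}(\Omega)$ be a closed subspace that contains $T_Mv$ for all $M>0$ and all $v$ in a dense subset of $\W_0$. Then $X$ contains every bounded element of $\W_0$. If moreover $r=p$, $\omega\equiv1$ and $C_c^\infty(\Omega)\subset X$, then $X=W^{1,p}(\Omega)$.
\end{lem}
\begin{proof}
Let $v\in\W_0$ and $M>\|v\|_{L^\infty}$. Take $v_n$ in the dense subset with $v_n\to v$ in $\W_0$ and almost everywhere. Since $\nabla T_Mv_n=\chi_{\{|v_n|<M\}}\nabla v_n$, dominated convergence gives $T_Mv_n\to v$ in $W^{1,p}(\Omega)$.

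For the second claim, take $\eta\in C_c^\infty(\Omega)$ equal to $1$ on $\hC\setminus\D$. A bounded $u\in W^{1,p}(\Omega)$ is the sum of $\eta u$, which lies in the closure of $C_c^\infty(\Omega)$, and of $(1-\eta)u$, which is a bounded element of $\W_0$.
\end{proof}

We also note the following. If a closed subspace $X$ contains $C_c^\infty(\Omega)$, then
\begin{equation}\label{eq:local}
v\in X,\quad \tilde v\in W^{1,p}(\Omega),\quad \tilde v=v\text{ on }G\qquad\Longrightarrow\qquad\tilde v\in X,
\end{equation}
because $\tilde v-v$ has compact support in $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm:coord}]
\emph{General $p$.} Let $\{b_k\}$ be a dense sequence of bounded smooth functions in $W^{1,p}(\Omega)$. If $p>1$, take $r=p$ and $\omega\equiv1$. If $p=1$, take $r=2$ and $\omega=1/\rho$, where
$$\rho=1+\sum_k\epsilon_k(1+|\nabla b_k|^2)^{1/2}.$$
Here the $\epsilon_k>0$ are so small that the series converges in $L^1(G)$ and in $C^\infty_{\rm loc}(\C\setminus K)$. In both cases $b_k\in\W$ for all $k$, and $\|\nabla v\|_{L^p(G)}\le C\|v\|$ for $v\in\W$. For $p=1$ the latter is the Cauchy--Schwarz inequality.

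Extend the map $F$ of Proposition~\ref{prop:Phi} by the identity outside $\D$. We obtain a continuous injection $F\colon\Omega\to\hC$ of class $W^{1,p}$. By invariance of domain it is a homeomorphism onto a domain.

Let $v\in\LL_0$. By \eqref{eq:lipF} and McShane's theorem, $v=\phi\circ F$ on $G'$ for a Lipschitz function $\phi$ on $\overline\D$. This $\phi$ vanishes on $S$, and we extend it by zero. Lemma~\ref{lem:lip} gives $v\in X_F$. The space $\LL_0$ is preserved by $T_M$. So by Proposition~\ref{prop:lattice} and Lemma~\ref{lem:trunc}, $X_F$ contains all bounded elements of $\W_0$.

Finally choose $\phi_k\in C^\infty(\hC)$ equal to $b_k$ on $\hC\setminus\D$. Then $b_k-\phi_k\circ F$ is a bounded element of $\W_0$. Hence $b_k\in X_F$ for all $k$, and $X_F=W^{1,p}(\Omega)$.

\smallskip
\emph{The Schiffer map.} Let $p=r=2$ and $\omega\equiv1$. Fix a smooth $\eta$ with $\eta=0$ for $|z|\le1/2$ and $\eta=1$ for $|z|\ge3/4$, and put
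$$\widetilde U=U+\eta\,(z-U).$$
We may replace $\Omega$ by $R^{-1}\Omega$, and $f,g$ by $f(Rz)/R$, $g(Rz)/R$, with $R$ large. Since $U=z+O(1/|z|)$, we may thus assume that $K\subset B(0,1/4)$ and that the differential of $\widetilde U$ is invertible on $Z=\{1/2\le|z|\le3/4\}$.

By Lemma~\ref{lem:slit}, the functions $w_\xi=\xi\cdot\widetilde U$ belong to $\W$ and have no critical points in $G$. They equal $\xi\cdot z$ on $S$. They are also free outside $Z$. Indeed, a test function that vanishes on $Z$ splits into two parts. To the part in $\{|z|<1/2\}$ we apply \eqref{eq:slit}. The other part has zero trace on the boundary of $\{3/4<|z|<1\}$, and $w_\xi$ is linear in this annulus. Hence Proposition~\ref{prop:key} gives
$$|u(x)-u(y)|\le L|\widetilde U(x)-\widetilde U(y)|\qquad\text{for }u\in\NN,\ x,y\in G'.$$

Every function in $C_c^\infty(\Omega)$ has the form $\phi\circ f$ with $\phi\in C^\infty(\hC)$. This applies to the components of $\widetilde U-U$, which are smooth at $\infty$. Together with Lemma~\ref{lem:slit}, it yields
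$$|u(x)-u(y)|\le C(u)|f(x)-f(y)|\qquad\text{for }u\in\NN,\ x,y\in G'.$$
As $f(G')$ is bounded, each $T_Mu$ agrees on $G$ with $\phi\circ f$ for some Lipschitz function $\phi$ on $\hC$. Since $C_c^\infty(\Omega)\subset X_f$, Lemma~\ref{lem:lip} and \eqref{eq:local} show that $T_Mu\in X_f$. By Lemmas~\ref{lem:Ndense} and~\ref{lem:trunc}, $X_f=W^{1,2}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unif}]
Let $\Omega^*=f(\Omega)$, and let $u\in W^{1,2}(\Omega^*)$ be bounded. By the conformal invariance of the Dirichlet integral, $u\circ f\in W^{1,2}(\Omega)$. Theorem~\ref{thm:coord} gives $\phi_n\in C^\infty(\hC)$ with $\phi_n\circ f\to u\circ f$ in $W^{1,2}(\Omega)$ and almost everywhere. After a smooth truncation the $\phi_n$ are uniformly bounded. Then $\phi_n\to u$ in $W^{1,2}(\Omega^*)$, by conformal invariance and dominated convergence.

Now let $1\le p<2$. By \cite{K} there is a compact set $K\subset\R$ that is removable for $W^{1,2}$ but not for $W^{1,p}$. That is, $W^{1,2}(\hC\setminus K)=W^{1,2}(\hC)$ and $W^{1,p}(\hC\setminus K)\ne W^{1,p}(\hC)$. A conformal map of $\hC\setminus K$ fixing $\infty$ then lies in $W^{1,2}_{\rm loc}(\C)$, so by Weyl's lemma it is affine. Thus all conformal images of $\hC\setminus K$ are M\"obius images. On each of them the closure of $C^\infty(\hC)$ in $W^{1,p}$ is the proper subspace $W^{1,p}(\hC)$.
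\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Necessity is obvious. For sufficiency take $r=p$ and $\omega\equiv1$. Extend $u_\xi$ to $\Omega$ by $\xi\cdot z/|z|^2$ outside $\D$. Then $u_\xi\in W^{1,p}(\Omega)$, and so $E(\xi)=\|u_\xi\|^p$.

Suppose that $E_X(\xi)=E(\xi)$, and let $v_n\in X$ be a minimizing sequence. By truncation and \eqref{eq:local}, we may assume that $|v_n|\le1$ and that $v_n=u_\xi$ outside $\D$. Uniform convexity gives $\|v_n-u_\xi\|\to0$. Hence $v_n\to u_\xi$ in $W^{1,p}(\Omega)$, and $u_\xi\in X$.

Under the hypothesis we thus have $u_\xi\in X$ for all $\xi$. For $p=2$ two directions suffice, since $u_\xi$ is linear in $\xi$. As $X$ is a vector lattice containing the constants, \eqref{eq:local} gives $\LL_0\subset X$. Proposition~\ref{prop:lattice} and Lemma~\ref{lem:trunc} complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:char}}

The main point is to pass from smooth approximations of a conformal map, which may fold, to injective ones. The following lemma removes the folds without increasing a weighted energy.

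\begin{lem}\label{lem:replace}
Let $\lambda|dz|$ be a smooth complete metric of nonpositive curvature on $\C$. Let $D$ and $D'$ be bounded smooth Jordan domains, and suppose that $\partial D'$ has positive geodesic curvature in this metric. Let $\sigma>0$ be smooth on $\overline D$, and let $\Psi\colon\overline D\to\C$ be a smooth map that restricts to an orientation preserving homeomorphism $\partial D\to\partial D'$. Then there is a smooth $H\colon\overline D\to\C$ such that $H=\Psi$ on $\partial D$, $J_H>0$ in $D$, and
$$\int_D\sigma\lambda(H)^2|\nabla H|^2\le\int_D\sigma\lambda(\Psi)^2|\nabla\Psi|^2.$$
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:ham} on $\overline D\times(\R/\mathbb Z)$ with the metric $|dz|^2+\sigma^2d\tau^2$. By uniqueness the harmonic map does not depend on $\tau$. It is therefore a smooth critical point $H$ of the weighted energy above, with the required boundary values and energy bound. Since $\int_DJ_H=|D'|>0$ by Stokes' theorem, it remains to show that $J_H$ has no zeros in $D$.

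Suppose that $J_H(z_0)=0$. Choose a complete geodesic $\Gamma$ through $H(z_0)$ whose tangent line contains the range of $dH(z_0)$. In global Fermi coordinates along $\Gamma$ the metric is $ds^2+a(s,t)^2dt^2$, where $s$ is the signed distance to $\Gamma$. Here $a_s(0,t)=0$, and $a_{ss}\ge0$ by the curvature assumption. Write $H=(w,\tilde w)$ in these coordinates. The Euler--Lagrange equation for $w$ is
$$\Div(\sigma\nabla w)=\sigma\,(aa_s)(w,\tilde w)\,|\nabla\tilde w|^2=cw,$$
with a smooth function $c\ge0$. By the maximum principle, every component of $O^\pm=\{z\in\overline D\mid\pm w(z)>0\}$ meets $\partial D$. The domain $D'$ is strictly convex in the metric $\lambda|dz|$, so each side of $\Gamma$ meets $\partial D'$ in a connected set. Hence $O^+$ and $O^-$ are path connected.

On the other hand, $w\not\equiv0$, $w(z_0)=0$ and $\nabla w(z_0)=0$. By Lemma~\ref{lem:crit}(b), four short segments issue from $z_0$ on which the signs of $w$ alternate in cyclic order. Close up the two positive segments by a path in $O^+$. The resulting loop has different winding numbers around the two negative segments. This is impossible, because $O^-$ is connected and misses the loop.
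\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Clearly (ii) implies (iii).

Assume (iii). Let $h_n$ be quasiconformal on $\hC$ and conformal on $\Omega$, with $h_n\to f$ locally uniformly in $\Omega$. For $\phi\in C^\infty(\hC)$ we have $\phi\circ h_n\in W^{1,2}(\hC)$, so these functions lie in the closure $X_{\rm id}$ of $C^\infty(\hC)$ in $W^{1,2}(\Omega)$. By conformal invariance they are bounded in $W^{1,2}(\Omega)$, and hence they converge weakly to $\phi\circ f$. Thus $X_f\subset X_{\rm id}$, and (i) follows from Theorem~\ref{thm:coord}.

Now assume (i), and let $h$ be a conformal map of $\Omega$. After composing with a M\"obius transformation, $h=z+O(1/z)$ at infinity. Fix $\delta>0$.

\smallskip
\emph{Step 1. A metric in which the holes are convex.}
The compact set $K'=\hC\setminus h(\Omega)$ has connected complement, and $K'\cup h(G)$ is a neighborhood of it. By Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{R}, there is a nonconstant polynomial $q$ such that $|q|<1$ on $K'$ and the set $\Lambda=\{|q|\le1\}$ satisfies
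$$\Lambda\subset K'\cup h(G),\qquad|\Lambda\setminus K'|<\delta.$$
Multiplying $q$ by a constant slightly larger than $1$, we may assume that $q'\ne0$ where $|q|=1$. Then $\Lambda$ is a finite union of disjoint closed analytic Jordan domains $\overline{D'_j}$. Put
$$\lambda=(1+|q|^{2N})^{1/2}.$$
Since $\lambda\ge1$ and $\log\lambda$ is subharmonic, the metric $\lambda|dz|$ is complete and has nonpositive curvature. Also $\lambda^2\le2$ on $\Lambda$. The geodesic curvature of $\partial D'_j$ is $\lambda^{-1}(k_0+N|q'|/2)$, where $k_0$ is the Euclidean curvature. We fix an integer $N$ so large that this is positive for all $j$.

The domain $\Omega_0=h^{-1}(\hC\setminus\Lambda)$ contains $\hC\setminus\D$, has compact closure in $\Omega$, and is bounded by the analytic Jordan curves $h^{-1}(\partial D_j')$. So its complement is a union of disjoint closed Jordan domains $\overline{D_j}\subset\D$, and $h\colon\partial D_j\to\partial D_j'$ preserves orientation. Let $D=\bigcup_jD_j$. Since $h(\Omega\cap D)\subset\Lambda\setminus K'$ and $|\nabla h|^2=2J_h$,
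\begin{equation}\label{eq:small}
\int_{\Omega\cap D}\lambda(h)^2|\nabla h|^2<4\delta.
\end{equation}

\smallskip
\emph{Step 2. Extensions with positive Jacobian.}
The map $h$ is bounded on $G$ and has finite Dirichlet integral there. By (i) and a smooth truncation, there are uniformly bounded smooth maps $\psi_n\colon\C\to\C$ that tend to $h$ in $W^{1,2}(G)$ and almost everywhere in $G$. Take $\eta\in C_c^\infty(\Omega)$ equal to $1$ on $\overline{\Omega_0}$. For large $n$, the smooth map $\Psi=\eta h+(1-\eta)\psi_n$ satisfies \eqref{eq:small} in place of $h$, and $\Psi=h$ on $\partial D$.

With $\Psi$ fixed, choose $\epsilon\in(0,1)$ so small that $\sigma=\chi_\Omega+\epsilon\chi_K$ satisfies
$$\int_D\sigma\lambda(\Psi)^2|\nabla\Psi|^2<4\delta.$$
Let $\sigma_k$ be the standard mollification of $\sigma$ at scale $1/k$. Then $\epsilon\le\sigma_k\le1$ and $\sigma_k\to\sigma$ almost everywhere. On each compact subset of $\C\setminus K$ we have $\sigma_k=1$ for large $k$. Apply Lemma~\ref{lem:replace} in each $D_j$ with the weight $\sigma_k$. For large $k$ we obtain a locally Lipschitz map $H_k\colon\C\to\C$ such that
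\begin{equation}\label{eq:Hk}
H_k=h\ \text{ outside }D,\qquad J_{H_k}>0\ \text{ in }D,\qquad\int_D\sigma_k|\nabla H_k|^2<4\delta.
\end{equation}

\smallskip
\emph{Step 3. Restoring conformality.}
We use standard facts on the Beltrami equation, for which see \cite{AIM}. Define
$$\nu_k=(1-\sigma_k)\frac{\bar\partial H_k}{\partial H_k}\ \text{ in }D,\qquad\nu_k=0\ \text{ elsewhere}.$$
Since $J_{H_k}>0$ in $D$, we have $|\nu_k|\le1-\sigma_k\le1-\epsilon$. Let $\varphi_k=z+O(1/z)$ be the quasiconformal homeomorphism of $\C$ with $\bar\partial\varphi_k=\nu_k\partial\varphi_k$. It is conformal outside $\overline\D$. By Koebe's theorem and the area theorem,
\begin{equation}\label{eq:sigma}
\varphi_k(\overline\D)\subset\overline B(0,2),\qquad|\varphi_k(z)-z|\le\frac1{|z|-1}\quad\text{for }|z|>1.
\end{equation}

The map $\kappa=H_k\circ\varphi_k^{-1}$ is continuous and lies in $W^{1,2}_{\rm loc}(\C)$. It is holomorphic outside $\overline B(0,2)$, with $\kappa(w)=w+O(1/w)$. The chain rule gives
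$$\bar\partial H_k-\nu_k\partial H_k=(1-|\nu_k|^2)\,\overline{\partial\varphi_k}\;\big((\bar\partial\kappa)\circ\varphi_k\big).$$
The left side equals $\sigma_k\bar\partial H_k$ in $D$ and vanishes almost everywhere outside $D$. Also $1-|\nu_k|^2\ge\sigma_k$. A change of variables and \eqref{eq:Hk} now give
$$\int_\C|\bar\partial\kappa|^2=\int_D\frac{\sigma_k^2|\bar\partial H_k|^2}{1-|\nu_k|^2}\le\int_D\sigma_k|\nabla H_k|^2<4\delta.$$
By the Cauchy--Pompeiu formula,
$$|\kappa(w)-w|\le\frac1\pi\int_{B(0,2)}|\bar\partial\kappa|\le3\sqrt\delta\qquad\text{for }|w|\ge3.$$
Taking $w=\varphi_k(z)$ and using \eqref{eq:sigma}, we get $|h(z)-\varphi_k(z)|\le3\sqrt\delta$ for $|z|\ge4$.

The dilatations of the $\varphi_k$ are bounded in terms of $\epsilon$. So a subsequence converges locally uniformly to a quasiconformal homeomorphism $h_\delta=z+O(1/z)$. On each compact subset of $\Omega$ the $\nu_k$ eventually vanish, and hence $h_\delta$ is conformal on $\Omega$. Moreover,
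$$|h-h_\delta|\le3\sqrt\delta\qquad\text{for }|z|\ge4.$$
By \eqref{eq:sigma} and the maximum principle, the holomorphic functions $h_\delta-z$ are bounded by $3$ on $\Omega$. Vitali's theorem shows that $h_\delta\to h$ locally uniformly in $\Omega$ as $\delta\to0$. This proves (ii).
\end{proof}

\end{document}
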